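\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\bM}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bK}{\mathbf K}
\newcommand{\cH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{The matrix size of complete embeddings of finite-dimensional $L_q$-spaces into Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le p<q\le 2$ and let $\M$ be a $C^*$-algebra of finite dimension $d$. We ask how large $N$ must be for $L_q(\M)$ to embed into the Schatten class $S_p^N$ as an operator space, with distortion independent of $d$. We prove that $N$ of order $d^{1+\delta}$ suffices for every $\delta>0$ and that $N=d^{1+o(1)}$ never suffices. Thus the threshold exponent is $1$ for $\ell_q^n$ and for the operator Hilbert space $OH_n$, it is $2$ for $S_q^n$, and it is not attained. This determines the order of the matrix size in the Junge--Parcet embedding theorem, answers a question of Pisier about $OH_n$, and shows that the linear dimension bound of Johnson and Schechtman fails for operator spaces. The proofs rest on a description of the $L_q$-structure by an array with power-law weights, on products of two rectangular Gaussian matrices, and on Hilbert's double series inequality.
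\end{abstract}

\section{The embedding problem}

For $1\le p<q\le 2$, stable random variables provide an isometric copy of $L_q$ inside $L_p$; see Bretagnolle et al.~\cite{BDK}. Johnson and Schechtman \cite{JS} found the finite-dimensional form of this fact: $\ell_q^n$ embeds almost isometrically into $\ell_p^N$ with $N$ proportional to $n$. At the Banach space level, Junge \cite{J00} extended the infinite-dimensional statement to the Schatten classes.

Noncommutative $L_p$-spaces are also operator spaces, and in that category an embedding has to preserve norms with matrix coefficients of every size. Such \emph{complete} embeddings were constructed by Junge \cite{J05} for the operator Hilbert space $OH$, by Pisier \cite{P04b} and Xu \cite{Xu} for further Hilbertian spaces, and by Junge and Parcet \cite{JP06,JP08,JP10a} for all noncommutative $L_q$-spaces. Here we are concerned with the size of the target when the domain is finite-dimensional.

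Throughout, $1\le p<q\le2$ are fixed and
\[
\kappa=\frac1p-\frac12\,,\qquad \gamma=\frac12\Big(\frac1p-\frac1q\Big)\,,\qquad\text{so that}\qquad \kappa-2\gamma=\frac1q-\frac12\ge0\,.
\]
Write $\bM_m$ for the complex $m\times m$ matrices and $\|\cdot\|_r$ for the Schatten norms. We consider an algebra of block diagonal matrices
\[
\M=\bM_{n_1}\oplus\cdots\oplus \bM_{n_k}\,,\qquad d=\dim\M=n_1^2+\cdots+n_k^2\,.
\]
A \emph{density} is a positive definite matrix of trace at most $1$. The norm of $x\in\bM_m\otimes\M$ in Pisier's space $S_p^m(L_q(\M))$ is
\begin{equation}\label{eq:norm}
\tn{x}=\inf\big\{\|(a^{-\gamma}\otimes 1)\,x\,(b^{-\gamma}\otimes1)\|_q:\ a,b\in\bM_m\text{ densities}\big\}\,;
\end{equation}
see \cite{P98,JP10a}. Let $D_N(\M)\in[1,\infty]$ be the infimum of those $D$ for which some linear map $T:\M\to\bM_N$ satisfies
\begin{equation}\label{eq:dist}
D^{-1}\tn{x}\le\|(\mathrm{id}\otimes T)x\|_p\le\tn{x}\,,\qquad x\in\bM_m\otimes\M\,,\quad m\ge1\,.
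\end{equation}
Completely bounded norms can be computed with $S_p^m$-coefficients \cite[Lemma 1.7]{P98}. Hence $D_N(\M)$ is the least value of $\|T\|_{cb}\|T^{-1}\|_{cb}$ for embeddings of $L_q(\M)$ into $S_p^N$. From now on we only use \eqref{eq:norm} and \eqref{eq:dist}. The main examples are $\ell_q^n$ (where $\M=\mathbb C^n$ and $d=n$), its special case $OH_n$ (where $q=2$), and $S_q^n$ (where $\M=\bM_n$ and $d=n^2$).

Junge \cite{J05} showed that the spaces $OH_n$ embed uniformly into $S_1^N$ for some $N=N(n)$, and Pisier \cite[Remark (i)]{P04a} asked for estimates of $N(n)$. Junge and Parcet \cite{JP06} estimate the dimension of the target for general $\M$. Their finite-dimensional construction uses tensor powers with a growing number of factors, and we know of no published bound that is polynomial in $d$. In the other direction, $OH$, $S_q$ and $\ell_q$ do not embed completely into any semifinite $L_p$-space; see \cite{P04a}, \cite{Xu} and \cite{JP10b}. These results are qualitative.

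We show in Theorem~\ref{thm:general} that, for every $\M$ and $0<\delta\le1$,
\[
D_N(\M)\le C\delta^{-3}\quad\text{if } N\ge C_\delta\, d^{1+\delta}\,,
\qquad\text{while}\qquad
D_N(\M)\ge c\,\Big[\log\Big(2+\frac{\log d}{\log(2+N/d)}\Big)\Big]^{\kappa}
\]
for all $N$. Together these bounds give a necessary and sufficient growth condition on $N$ for bounded distortion; see Corollary~\ref{cor:iff}.

In Section~\ref{sec:hom} we treat algebras whose blocks have equal size. Theorem~\ref{thm:formula} expresses $\tn{x}$ through the array $(2^{-\gamma(s+t)}x)_{s,t}$ and an infimum over decompositions into three terms. Infima of this type are familiar from noncommutative Rosenthal inequalities \cite{J06,JPX}, and describing $L_q$ by weighted sums of spaces is the strategy of \cite{J05,P04b,Xu,JP08}. The form needed here has a short direct proof. Theorem~\ref{thm:one} realizes the norm attached to a single pair $(s,t)$ by matrices of size about $d$. Blocks of about $\delta\log d$ consecutive scales can then be handled at once, which gives the upper bound (Theorem~\ref{thm:upper}). The lower bound (Theorem~\ref{thm:lower}) makes the change of density argument of \cite{P04a,Xu} quantitative.

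In Section~\ref{sec:gen} we pass to arbitrary $\M$. Sections~\ref{sec:pf1}--\ref{sec:pf4} contain the proofs of the four theorems of Section~\ref{sec:hom}.

\subsection*{Some basic notation}

\subsubsection*{Conventions}
Positive constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $p$ and $q$. Constants $C_\delta$ may also depend on $\delta$. Logarithms are to base $2$, $r'$ is the exponent conjugate to $r$, and $e^\perp=1-e$ for a projection $e$. We write $Tx$ for $(\mathrm{id}\otimes T)x$, and $ax$ for $(a\otimes1)x$ if $a\in\bM_m$.

\subsubsection*{Families of matrices}
For a family $\xi=(\xi_\iota)$ of matrices of equal size, put $\langle\xi,\zeta\rangle=\sum_\iota\tr(\xi_\iota\zeta_\iota^*)$, $\|\xi\|_2^2=\langle\xi,\xi\rangle$ and
\[
\|\xi\|_{R,r}=\Big\|\Big(\sum_\iota\xi_\iota\xi_\iota^*\Big)^{1/2}\Big\|_r\,,\qquad
\|\xi\|_{C,r}=\Big\|\Big(\sum_\iota\xi_\iota^*\xi_\iota\Big)^{1/2}\Big\|_r\,.
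\]
These are the Schatten norms of $\xi$ arranged as a row and as a column. Their dual norms are $\|\cdot\|_{R,r'}$ and $\|\cdot\|_{C,r'}$. H\"older's inequality and its equality case give
\begin{equation}\label{eq:dens}
\|\xi\|_{R,p}=\inf_a\|a^{-\kappa}\xi\|_2\,,\qquad \|\xi\|_{C,p}=\inf_b\|\xi b^{-\kappa}\|_2\,,
\end{equation}
where $a,b$ run over densities. Let $(g_\iota)$ be $A\times B$ matrices whose Gram matrix is at most the identity. Using the densities $a\otimes 1/A$ and $b\otimes1/B$ we get
\begin{equation}\label{eq:bessel}
\Big\|\sum_\iota\xi_\iota\otimes g_\iota\Big\|_p\le\min\big(A^\kappa\|\xi\|_{R,p}\,,\,B^\kappa\|\xi\|_{C,p}\big)\,.
\end{equation}

\subsubsection*{Homogeneous algebras}
Let $\M_{k,n}$ be the sum of $k$ copies of $\bM_n$, so that $d=kn^2$. We view $x\in\bM_m\otimes\M_{k,n}$ both as a block diagonal matrix, with norm $\|x\|_r$, and as the family of its entries $x_{\nu ij}\in\bM_m$, $\nu\le k$, $i,j\le n$, with norms $\|x\|_{R,r}$ and $\|x\|_{C,r}$.

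Suppose that a linear map $U$ on $\bM_m\otimes\M_{k,n}$ preserves $\|\cdot\|_2$ and sends elements of rank one to matrices of rank at most $A$. Then
\begin{equation}\label{eq:rank}
\|Ux\|_p\le A^\kappa\|x\|_p\,.
\end{equation}
For $p=1$ this follows from the singular value decomposition, and in general by interpolation. From \eqref{eq:bessel} and \eqref{eq:rank} we obtain
\begin{equation}\label{eq:compare}
\|x\|_p\le(kn)^\kappa\|x\|_{R,p}\,,\qquad \|x\|_{R,p}\le n^\kappa\|x\|_p\,,
\end{equation}
and the same inequalities with $C$ in place of $R$.

\section{Embedding results for homogeneous algebras}\label{sec:hom}

Our first result is an equivalent expression for the norm \eqref{eq:norm}. For an array $\xi=(\xi_{st})_{s,t\in\Z}$ with entries in $\bM_m\otimes\M_{k,n}$, let $[\xi]$ be the block matrix with row index $s$ and column index $t$, and define
\[
\bK(\xi)=\inf_{\xi=\xi^0+\xi^1+\xi^2}\Big\{\|[\xi^0]\|_p+\|(2^{\kappa s}\xi^1_{st})\|_{R,p}+\|(2^{\kappa t}\xi^2_{st})\|_{C,p}\Big\}\,.
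\]
The row and column norms run over all indices $s,t,\nu,i,j$. If $\xi$ has the single non-zero entry $x$ at $(s,t)$, then $\bK(\xi)$ equals
\[
K_{st}(x)=\inf_{x=x^0+x^1+x^2}\big\{\|x^0\|_p+2^{\kappa s}\|x^1\|_{R,p}+2^{\kappa t}\|x^2\|_{C,p}\big\}\,.
\]
Let $\Lambda=\Z^2$ if $q<2$ and $\Lambda=\{(s,t)\in\Z^2:\min(s,t)=0\}$ if $q=2$. Put
\[
w_{st}=2^{-\gamma(s+t)}\,\1_\Lambda(s,t)\,,\qquad wx=(w_{st}\,x)_{s,t\in\Z}\,.
\]

\begin{theorem}\label{thm:formula}
Assume that $q<2$, or that $q=2$ and $n=1$. Then
\[
\bK(wx)\asymp\tn{x}\,,\qquad x\in\bM_m\otimes\M_{k,n}\,,\quad m\ge1\,.
\]
\end{theorem}

The condition $n=1$ costs nothing, since for $q=2$ the norm \eqref{eq:norm} is the same for $\M_{k,n}$ and $\M_{d,1}$. The proof is in Section~\ref{sec:pf1}. Next we realize each norm $K_{st}$ in a small Schatten class.

\begin{theorem}\label{thm:one}
Assume that $k$ and $n$ are powers of $2$ and that $s,t$ are integers in $[-\log n,\log(kn)]$. Then there exist $N\le Cd\log(2k)$ and a linear map $T:\M_{k,n}\to\bM_N$ such that
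\[
\|Tx\|_p\asymp K_{st}(x)\,,\qquad x\in\bM_m\otimes\M_{k,n}\,,\quad m\ge1\,.
\]
\end{theorem}

The map $T$ is random. Since $m$ is unbounded, one cannot take a union bound over a net of elements $x$. In Section~\ref{sec:pf2} we use a fourth moment inequality that holds for all $m$ simultaneously. Theorems~\ref{thm:formula} and~\ref{thm:one} lead to the upper bound, which is proved in Section~\ref{sec:pf3}.

\begin{theorem}\label{thm:upper}
Let $0<\delta\le1$ and $N\ge C_\delta\,d^{1+\delta}$. Then $D_N(\M_{k,n})\le C\delta^{-2}$.
\end{theorem}

The loss in the exponent cannot be avoided. Define
\[
\rho(d,N)=\frac{\log d}{\log(2+N/d)}\,.
\]

\begin{theorem}\label{thm:lower}
For all $k,n,N\ge1$ the following bounds hold:
\begin{enumerate}
\item[(1)] $D_N(\M_{k,n})\ge c\,(d/N)^\gamma$,
\item[(2)] $D_N(\M_{k,n})\ge c\,[\log(2+\rho(d,N))]^\kappa$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:pf4}.

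\begin{remark}
By part (2), a complete embedding of $\ell_q^n$ into $S_p^N$ with $N=O(n)$ has distortion at least of order $(\log\log n)^{1/p-1/2}$. So the dimension bound of \cite{JS} has no operator space analog, even with a noncommutative target and a large constant distortion. The same lower bound applies to $S_q^n$ when $N=O(n^2)$.
\end{remark}

\section{Allowing blocks of different sizes}\label{sec:gen}

We now return to a general algebra $\M$. Two consequences of \eqref{eq:norm} will be used. First, $\tn{x}$ does not change if the blocks are enlarged, or new blocks are added, by padding with zeros. Second, if $\M$ is split into $h$ direct summands and $x_1,\dots,x_h$ are the components of $x$, then
\begin{equation}\label{eq:sum}
\max_j\tn{x_j}\le\tn{x}\le\sum_j\tn{x_j}\,.
\end{equation}

\begin{theorem}\label{thm:general}
Let $\M$ be a $C^*$-algebra of finite dimension $d$.
\begin{enumerate}
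\item[(1)] If $0<\delta\le1$ and $N\ge C_\delta\,d^{1+\delta}$, then $D_N(\M)\le C\delta^{-3}$.
\item[(2)] For every $N$ we have $D_N(\M)\ge c\,[\log(2+\rho(d,N))]^\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $d\ge2$. For (1), group the blocks according to the integer $j$ for which $d^{j\delta/8}\le n_\nu<d^{(j+1)\delta/8}$. There are $h\le5/\delta$ groups. After padding, each becomes a homogeneous algebra of dimension at most $d^{1+\delta/4}$. Apply Theorem~\ref{thm:upper} with $\delta/4$ to every group and take the direct sum of the maps. By \eqref{eq:sum}, this multiplies the distortion by at most $h$.

For (2), we may assume that $\rho=\rho(d,N)$ is large, and then so is $d$. Group the blocks by the power $n$ of $2$ for which $n\le n_\nu<2n$. One group contains, as a corner, an algebra $\M_{k,n}$ of dimension $d'\ge d/(4+4\log d)$. Since $\rho\le\log d$,
\[
\rho(d',N)\gtrsim\min\Big(\rho,\frac{\log d}{\log\log d}\Big)\gtrsim\sqrt\rho\,.
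\]
Now use $D_N(\M)\ge D_N(\M_{k,n})$ and Theorem~\ref{thm:lower}.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $\M^{(j)}$ be $C^*$-algebras of finite dimensions $d_j\to\infty$, and let $N_j$ be positive integers. Then
\[
\limsup_{j\to\infty}D_{N_j}(\M^{(j)})<\infty\qquad\text{if and only if}\qquad\liminf_{j\to\infty}\frac{\log N_j}{\log d_j}>1\,.
\]
\end{corollary}

\begin{proof}
Sufficiency is part (1) of Theorem~\ref{thm:general}. If the condition fails, then $\rho(d_j,N_j)\to\infty$ along a subsequence and part (2) applies.
\end{proof}

For $p=1$, $q=2$ and $\M=\mathbb C^n$, this answers the question in \cite{P04a}. For $S_q^n$ the condition reads $\liminf_n\log N_n/\log n>2$.

\begin{remark}
We do not determine the optimal dependence on $\delta$. For $N$ of order $d^{1+\delta}$ and large $d$, the distortion lies between $c(\log(1/\delta))^\kappa$ and $C\delta^{-3}$. Our embeddings are completely isomorphic, and we make no claim about distortion close to $1$.
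\end{remark}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:pf1}

Rounding the eigenvalues of a density up to powers of $2$ at most doubles its trace. It does not increase the weighted norms in \eqref{eq:norm} and \eqref{eq:dens}. We therefore work with matrices of trace at most $2$ and spectral decompositions
\begin{equation}\label{eq:ab}
a=\sum_\alpha2^{-\alpha}e_\alpha\,,\qquad b=\sum_\beta2^{-\beta}f_\beta\,,\qquad \alpha,\beta\in\Z\,.
\end{equation}
Throughout this section $y=a^{-\gamma}xb^{-\gamma}$, $\sigma=s+\alpha$ and $\tau=t+\beta$.

\subsubsection*{The case $q<2$: upper estimate}
Let $\tn{x}<1$ and choose $a,b$ with $\|y\|_q\le1$. Write $y=\sum_{\lambda\in\Z}y_\lambda$, where $y_\lambda$ is the part of the singular value decomposition whose singular values have $q$th power in $[2^{-\lambda},2^{1-\lambda})$. With $r_\lambda=\rank y_\lambda$ we have $\sum_\lambda2^{-\lambda}r_\lambda\le1$, and
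\[
w_{st}x=\sum_{\alpha,\beta,\lambda}2^{-\gamma(\sigma+\tau)}e_\alpha y_\lambda f_\beta\,.
\]
Assign a term to $\xi^0_{st}$ if $\min(\sigma,\tau)\ge\lambda$. Otherwise assign it to $\xi^1_{st}$ if $\sigma\le\tau$ and to $\xi^2_{st}$ if $\sigma>\tau$.

Let $U_\lambda$ be the block column whose $s$th entry is $\sum_{\alpha\ge\lambda-s}2^{-\gamma(s+\alpha)}e_\alpha$, and define $V_\lambda$ in the same way from $(f_\beta)$. Then $[\xi^0]=\sum_\lambda U_\lambda y_\lambda V_\lambda^*$ and
\[
U_\lambda^*U_{\lambda'}=V_\lambda^*V_{\lambda'}=(1-4^{-\gamma})^{-1}\,4^{-\gamma\max(\lambda,\lambda')}\,1\,.
\]
These products are scalar. Hence the summands $U_\lambda y_\lambda V_\lambda^*$, like the $y_\lambda$, have mutually orthogonal left supports and mutually orthogonal right supports. Since $2\gamma+1/q=1/p$,
\[
\|[\xi^0]\|_p^p\lesssim\sum_\lambda2^{-2\gamma\lambda p}\,2^{-\lambda p/q}\,r_\lambda=\sum_\lambda2^{-\lambda}r_\lambda\le1\,.
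\]
For the row part we use $\kappa-2\gamma=1/q-1/2>0$:
\begin{align*}
\sum_{s,t}\|a^{-\kappa}2^{\kappa s}\xi^1_{st}\|_2^2
&=\sum_{\sigma\le\tau}4^{\kappa\sigma-\gamma(\sigma+\tau)}\sum_{\alpha,\beta}\Big\|e_\alpha\sum_{\lambda>\sigma}y_\lambda f_\beta\Big\|_2^2\\
&\lesssim\sum_\lambda\|y_\lambda\|_2^2\sum_{\sigma<\lambda}4^{(\kappa-2\gamma)\sigma}\lesssim\sum_\lambda2^{-\lambda}r_\lambda\le1\,.
\end{align*}
The column part is symmetric, and \eqref{eq:dens} yields $\bK(wx)\lesssim1$.

\subsubsection*{The case $q<2$: lower estimate}
Let $\bK(wx)<1$. By \eqref{eq:dens} there are a decomposition $wx=\xi^0+\xi^1+\xi^2$ and $a,b$ as in \eqref{eq:ab} such that
\begin{equation}\label{eq:three}
\|[\xi^0]\|_p\le1\,,\qquad\|(2^{\kappa s}a^{-\kappa}\xi^1_{st})\|_2\le1\,,\qquad\|(2^{\kappa t}\xi^2_{st}b^{-\kappa})\|_2\le1\,.
\end{equation}
It suffices to show $\|y\|_q\lesssim1$. Choose $v\in\bM_m\otimes\M_{k,n}$ with $\|v\|_{q'}=1$ and $\langle y,v\rangle=\|y\|_q$. Split $v=\sum_\lambda v_\lambda$ as above, now according to the $q'$th powers of the singular values, and let $r_\lambda=\rank v_\lambda$. The array
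\begin{equation}\label{eq:zeta}
\zeta_{st}=\sum_\lambda4^{\gamma\lambda}\,e_{\lambda-s}\,v_\lambda\,f_{\lambda-t}
\end{equation}
has finite support, and
\[
\langle wx,\zeta\rangle=\sum_{s,t,\lambda}\langle e_{\lambda-s}\,y\,f_{\lambda-t},v_\lambda\rangle=\|y\|_q\,.
\]
The block columns $(e_{\lambda-s})_s$, $\lambda\in\Z$, are isometries with orthogonal ranges, and so are the columns $(f_{\lambda-t})_t$. Therefore $[\zeta]$ has the same non-zero singular values as $\bigoplus_\lambda4^{\gamma\lambda}v_\lambda$. As $2\gamma-1/q'=-1/p'$, the $\lambda$th summand has $r_\lambda$ singular values of order $2^{-\lambda/p'}$. Thus $\|[\zeta]\|_{p'}\lesssim1$, also for $p'=\infty$. Moreover,
\[
\sum_{s,t}\|2^{-\kappa s}a^\kappa\zeta_{st}\|_2^2=\sum_{s,t}\|2^{-\kappa t}\zeta_{st}b^\kappa\|_2^2=\sum_\lambda4^{(2\gamma-\kappa)\lambda}\|v_\lambda\|_2^2\lesssim\sum_\lambda2^{-\lambda}r_\lambda\le1\,.
\]
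Pairing $\zeta$ with the three terms in \eqref{eq:three} gives $\|y\|_q\lesssim1$.

\subsubsection*{The case $q=2$}
Here $\kappa=2\gamma$, and $(s,t)\mapsto s-t$ is a bijection from $\Lambda$ onto $\Z$. For the upper estimate take $\xi^0=0$. For $(s,t)\in\Lambda$, assign $2^{-\gamma(\sigma+\tau)}e_\alpha yf_\beta$ to $\xi^1_{st}$ if $\sigma\le\tau$ and to $\xi^2_{st}$ otherwise. Then
\[
\sum_{s,t}\|a^{-\kappa}2^{\kappa s}\xi^1_{st}\|_2^2=\sum_{\alpha,\beta}\|e_\alpha yf_\beta\|_2^2\sum_{(s,t)\in\Lambda,\ \sigma\le\tau}2^{\kappa(\sigma-\tau)}\lesssim\|y\|_2^2\,,
\]
and similarly for $\xi^2$.

For the lower estimate we first remove $\xi^0$. Since $n=1$, \eqref{eq:compare} bounds both $\|(\xi^0_{s0})_{s\ge0}\|_{C,p}$ and $\|(\xi^0_{0t})_{t>0}\|_{R,p}$ by $\|[\xi^0]\|_p$. So on $\Lambda$ we can absorb $\xi^0$ into $\xi^2$ and $\xi^1$, at the price of a constant factor. Choose $a,b$ for the new decomposition. Define $\zeta_{st}$ by \eqref{eq:zeta} with $v_\lambda=v$ for every $\lambda$ if $(s,t)\in\Lambda$, and put $\zeta_{st}=0$ otherwise. Each pair $(\alpha,\beta)$ equals $(\lambda-s,\lambda-t)$ for exactly one $\lambda\in\Z$ and $(s,t)\in\Lambda$. Hence $\langle wx,\zeta\rangle=\|y\|_2$, and the two weighted sums of squares of $\zeta$ equal $\|v\|_2^2=1$. We conclude as before.\qed

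\section{Proof of Theorem~\ref{thm:one}}\label{sec:pf2}

We need three auxiliary results. The first uses the moment method for Gaussian tensors of Haagerup and Thorbj{\o}rnsen \cite{HT}; see also Pisier \cite[Section 16]{P12}. We use two standard facts about an $A\times h$ matrix $V$ with iid standard complex Gaussian entries and $h\le A$; see \cite{Ver}. First, $\mathbb P(\|V\|_\infty>C\sqrt A+u)\le2e^{-cu^2}$ for $u>0$. Second, if $A\ge Ch$, the smallest singular value of $V$ exceeds $\sqrt A/2$ with probability at least $1-2e^{-cA}$.

\begin{lemma}\label{lem:gauss}
Let $G_1,\dots,G_h$ be independent $A\times B$ matrices with iid centered complex Gaussian entries of variance $(AB)^{-1}$, where $A\ge Ch$. With probability at least $1-Ce^{-cA}$, their Gram matrix is at least $1/4$ and
\begin{equation}\label{eq:gauss}
\Big\|\sum_{i,j}z_{ij}\otimes G_iG_j^*\Big\|_2^2\lesssim A^{-1}\Big\|\sum_iz_{ii}\Big\|_2^2+B^{-1}\sum_{i,j}\|z_{ij}\|_2^2
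\end{equation}
for all families $(z_{ij})$ of matrices of any size.
\end{lemma}

\begin{proof}
The claim on the Gram matrix is the second fact above, applied to an $AB\times h$ matrix. For $y\le B$, let $V_y$ be the $A\times h$ matrix whose $i$th column is the $y$th column of $\sqrt{AB}\,G_i$. For a scalar matrix $z=(z_{ij})$,
\[
\sum_{i,j}z_{ij}G_iG_j^*-\frac{\tr z}{A}\,1=\frac1{AB}\sum_y\big(V_yzV_y^*-\E[V_yzV_y^*]\big)\,.
\]
The norm of an operator between Hilbert spaces is unchanged by tensoring with an identity. So it is enough to show that $W=\sum_y(V_y\otimes\overline{V_y}-\E[V_y\otimes\overline{V_y}])$ has norm at most $CA\sqrt B$.

Let $(V_y')$ be an independent copy of $(V_y)$ and $W'=\sum_yV_y\otimes\overline{V_y'}$. Symmetrize $W$, and then replace $V_y,V_y'$ by $(V_y\pm V'_y)/\sqrt2$. This gives $\E\|W\|_{2r}^{2r}\le4^r\,\E\|W'\|_{2r}^{2r}$ for integers $r\ge1$. Next,
\[
\E\|W'\|_{2r}^{2r}=\sum_{y_1,\dots,y_{2r}}\big|\E\tr(V_{y_1}V_{y_2}^*\cdots V_{y_{2r-1}}V_{y_{2r}}^*)\big|^2\,.
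\]
Each expectation on the right is non-negative by Wick's formula, and at most $\E\|V_1\|_{2r}^{2r}$ by H\"older's inequality. Their sum is $\E\|\sum_yV_y\|_{2r}^{2r}=B^r\,\E\|V_1\|_{2r}^{2r}$. For $r=A$ we have $\E\|V_1\|_{2r}^{2r}\le(CA)^A$, and hence $\E\|W\|_\infty^{2A}\le(CA\sqrt B)^{2A}$. Markov's inequality completes the proof.
\end{proof}

For a matrix $X$ with singular values $\sigma_i(X)$ and $\lambda>0$, put
\[
F_X(\lambda)=\sum_i\min(\sigma_i(X),\lambda)^2=\min_{X'}\big\{\|X-X'\|_2^2+\lambda^2\rank X'\big\}\,.
\]
This quantity does not increase if $X$ is multiplied by contractions. For a function $F\ge0$ write $\cH F(\lambda)=\sum_{j\ge0}4^{-j}F(2^j\lambda)$. Summing geometric series, we get
\begin{equation}\label{eq:hardy}
\sum_{l\in\Z}2^{l(p-2)}F_X(2^l)\asymp\|X\|_p^p\,,\qquad
\sum_{l\in\Z}2^{l(p-2)}\cH F(2^l)\asymp\sum_{l\in\Z}2^{l(p-2)}F(2^l)\,.
\end{equation}

Lower Khintchine inequalities have been derived from fourth moments by Haagerup and Musat \cite{HM} and, through extrapolation, by Pisier \cite{P09}. We need a version that holds level by level and can be iterated. Compressions by pairs of projections also appear in Pisier's work \cite{P11} on the row and column $K$-functional.

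\begin{lemma}\label{lem:trim}
Let $\mathcal A\subset\bM_{m_1}$ be a unital $*$-subalgebra. Let $\mathcal X$ be a linear space of finite families of $m_1\times m_2$ matrices, and let $S\xi=\sum_\iota\xi_\iota\otimes g_\iota$. Assume the following conditions, where $A,B>0$ and $C_0\ge1$:
\begin{itemize}
\item $\mathcal X$ is stable under left multiplication by $\mathcal A$ and right multiplication by $\bM_{m_2}$, and $\sum_\iota\xi_\iota\xi_\iota^*\in\mathcal A$ for $\xi\in\mathcal X$.
\item $\|S\xi\|_2=\|\xi\|_2$ and $\|S\xi\|_4^4\le C_0\big(A^{-1}\|\xi\|_{R,4}^4+B^{-1}\|\xi\|_{C,4}^4\big)$ for $\xi\in\mathcal X$.
\end{itemize}
Then for every $\xi\in\mathcal X$ and $\lambda>0$ there are projections $e\in\mathcal A$ and $f\in\bM_{m_2}$ with
\begin{equation}\label{eq:trim}
\|e^\perp\xi f^\perp\|_2^2+\lambda^2(A\tr e+B\tr f)\le32\,C_0\,\cH F_{S\xi}(\lambda)\,.
\end{equation}
\end{lemma}

\begin{proof}
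Let $\varphi(\lambda)$ be the minimum of the left-hand side over $e$ and $f$, and put $\eta=\eta(\lambda)=e^\perp\xi f^\perp$ for a minimizing pair. Then $\sum_\iota\eta_\iota\eta_\iota^*\le\lambda^2A$. Otherwise we could lower the minimum by adding to $e$ the spectral projection of this sum for $(\lambda^2A,\infty)$. Likewise $\sum_\iota\eta_\iota^*\eta_\iota\le\lambda^2B$. It follows that $\|S\eta\|_4^4\le2C_0\lambda^2\|\eta\|_2^2$. So the singular values of $S\eta$ above $2\sqrt{C_0}\,\lambda$ carry at most half of $\|S\eta\|_2^2=\|\eta\|_2^2$. Since $S\eta=e^\perp(S\xi)f^\perp$,
\[
\|\eta(\lambda)\|_2^2\le2F_{S\eta}(2\sqrt{C_0}\,\lambda)\le8C_0\,F_{S\xi}(\lambda)\,.
\]
Testing $\varphi(\lambda)$ with the minimizing pair for $2\lambda$ gives $\varphi(\lambda)\le\|\eta(2\lambda)\|_2^2+\varphi(2\lambda)/4$. Iterate this inequality and use $\varphi\le\|\xi\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:sum}
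Let $A>0$, and let $X=\sum_{l\in\Z}X_l$ be an absolutely convergent series of matrices with $\|X_l\|_2^2+4^lA\rank X_l\le\psi_l$. Then $A^{\kappa p}\|X\|_p^p\lesssim\sum_l2^{l(p-2)}\psi_l$.
\end{lemma}

\begin{proof}
Splitting the series at $j$ shows that
\[
F_X(2^j\sqrt A)\le\Big(\sum_{l\le j}\psi_l^{1/2}\Big)^2+\sum_{l>j}4^{j-l}\psi_l\,.
\]
Multiply by $2^{j(p-2)}$ and sum over $j$. By \eqref{eq:hardy} the left-hand side becomes comparable to $A^{1-p/2}\|X\|_p^p$, and $1-p/2=\kappa p$. On the right, use Young's convolution inequality and $p<2$ for the first term, and $p>0$ for the second.
\end{proof}

\subsubsection*{Construction of $T$}
We may assume $s\ge t$. Indeed $K_{st}(x)=K_{ts}(x^*)$, so the other case follows by passing to $x\mapsto T(x^*)^*$. Let $C_1$ be a large power of $2$ and let $L$ be the least power of $2$ with $L\ge C_1(n+\log k)$. Define
\[
A_1=C_1knL\,,\qquad B_1=2^tL\,,\qquad B_2=2^{-s}C_1kn\,,\qquad A_0=LB_2\,,\qquad A_2=B_1B_2\,.
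\]
By the assumptions on $s$ and $t$ these are integers, and
\[
A_1=2^sA_0\,,\qquad A_2=2^tA_0\le A_1\lesssim d\log(2k)\,.
\]

First apply Lemma~\ref{lem:gauss} to $knL$ matrices of size $A_1\times B_2$ and orthonormalize them. The change of basis has norm at most $2$, so it increases the row and column norms of a family of coefficients by a factor of at most $2$. Take $z_{\iota\iota'}=Y_\iota Y_{\iota'}^*$ in \eqref{eq:gauss} and note that $\sum_{\iota,\iota'}\|Y_\iota Y_{\iota'}^*\|_2^2=\|Y\|_{C,4}^4$. We obtain orthonormal matrices $\Gamma_{\nu iu}$, $\nu\le k$, $i\le n$, $u\le L$, such that for all families $Y$
\begin{equation}\label{eq:I}
\Big\|\sum_{\nu,i,u}Y_{\nu iu}\otimes\Gamma_{\nu iu}\Big\|_4^4\lesssim A_1^{-1}\|Y\|_{R,4}^4+B_2^{-1}\|Y\|_{C,4}^4\,.
\end{equation}

Next take independent Gaussian $L\times B_1$ matrices $H_{\nu j}$, $\nu\le k$, $j\le n$. We have $Ck^2e^{-cL}<1$ if $C_1$ is large. So we can fix a realization for which the conclusion of Lemma~\ref{lem:gauss} holds for the family $\{H_{\nu j},H_{\nu'j}:j\le n\}$, for every pair $\nu,\nu'$. Let $\hat x_{\nu j}$ be the block column with index $(\nu,j)$ of the block diagonal matrix $x$. It has size $mkn\times m$, and
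\[
\sum_{\nu,j}\hat x_{\nu j}\hat x_{\nu j}^*=xx^*\,,\qquad\sum_{\nu,j}\hat x_{\nu j}^*\hat x_{\nu j}=\sum_{\nu,i,j}x_{\nu ij}^*x_{\nu ij}\,.
\]
Put $Sx=\sum_{\nu,j}\hat x_{\nu j}\otimes H_{\nu j}$. The $(\nu,\nu')$ block of $(Sx)(Sx)^*$ is $\sum_{j,j'}\hat x_{\nu j}\hat x_{\nu'j'}^*\otimes H_{\nu j}H_{\nu'j'}^*$. Apply \eqref{eq:gauss} to each block; the first term on its right-hand side occurs only for $\nu=\nu'$. Adding up,
\begin{equation}\label{eq:II}
\|Sx\|_4^4\lesssim L^{-1}\|x\|_4^4+B_1^{-1}\|x\|_{C,4}^4\,.
\end{equation}
Now orthonormalize $(H_{\nu j})_{j\le n}$ for each $\nu$, keeping the notation. This amounts to multiplying $x$ on the right by an element of $\M_{k,n}$ of norm at most $2$. Thus \eqref{eq:II} persists, and in addition $\|Sx\|_2=\|x\|_2$.

Let $H_{\nu j}(u)$ be the $u$th row of $H_{\nu j}$, and define
\[
Tx=\sum_{\nu,i,u}Y_{\nu iu}(x)\otimes\Gamma_{\nu iu}\,,\qquad Y_{\nu iu}(x)=\sum_jx_{\nu ij}\otimes H_{\nu j}(u)\,.
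\]
The family $Y(x)$, arranged as a column, is the matrix $Sx$. The map $T$ sends $\M_{k,n}$ to $A_1\times A_2$ matrices, which we pad to size $N=A_1$. We shall prove
\begin{equation}\label{eq:goal}
\|Tx\|_p\asymp\inf_{x=x^0+x^1+x^2}\big\{A_0^\kappa\|x^0\|_p+A_1^\kappa\|x^1\|_{R,p}+A_2^\kappa\|x^2\|_{C,p}\big\}=A_0^\kappa K_{st}(x)\,.
\end{equation}
The theorem follows by rescaling $T$.

\subsubsection*{The upper estimate in \eqref{eq:goal}}
The images under $T$ of the matrix units are orthonormal, so \eqref{eq:bessel} takes care of $x^1$ and $x^2$. An element $x$ of rank one lives in a single block $\nu$ and has entries $\phi_i\psi_j^*$ with $\phi_i,\psi_j\in\mathbb C^m$. Then
\[
Tx=\sum_{u\le L}\Big(\sum_i\phi_i\otimes\Gamma_{\nu iu}\Big)\Big(\sum_j\psi_j^*\otimes H_{\nu j}(u)\otimes1_{B_2}\Big)
\]
has rank at most $LB_2=A_0$. So \eqref{eq:rank} takes care of $x^0$.

\subsubsection*{The lower estimate in \eqref{eq:goal}}
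Let $X=Tx$ and $l\in\Z$. By \eqref{eq:I}, Lemma~\ref{lem:trim} applies to $Y(x)$ with $\mathcal A=\bM_m$ and $\lambda=2^l$. It gives projections $e_l\in\bM_m$ and $f$. Since $F_Z(\lambda)\le\|Zf^\perp\|_2^2+\lambda^2\tr f$ for any matrix $Z$ and any $\lambda$, we get
\begin{equation}\label{eq:first}
F_{S(e_l^\perp x)}(2^l\sqrt{B_2})+4^lA_1\tr e_l\lesssim\cH F_X(2^l)\,.
\end{equation}
Put $\bar e_l=\bigvee_{j\ge l}e_j$ and $\varphi_l=\cH\cH F_X(2^l)$. For $j\ge l$ we have $S(\bar e_l^\perp x)=\bar e_l^\perp S(e_j^\perp x)$. Therefore \eqref{eq:first} implies
\[
\cH F_{S(\bar e_l^\perp x)}(2^l\sqrt{B_2})+4^lA_1\tr\bar e_l\lesssim\varphi_l\,.
\]
By \eqref{eq:II}, Lemma~\ref{lem:trim} also applies to the block columns of $\bar e_l^\perp x$, with $\mathcal A=\bM_m\otimes\M_{k,n}$ and $\lambda=2^l\sqrt{B_2}$. It gives projections $E_l\in\mathcal A$ and $f_l\in\bM_m$. Set $P_l=E_l\vee(\bar e_l\otimes1)$ and $x_l=P_l^\perp xf_l^\perp$. As $P_l^\perp=P_l^\perp E_l^\perp\bar e_l^\perp$, we arrive at
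\begin{equation}\label{eq:second}
\|x_l\|_2^2+4^l\big(A_0\tr E_l+A_1\tr\bar e_l+A_2\tr f_l\big)\lesssim\varphi_l\,,\qquad\sum_l2^{l(p-2)}\varphi_l\lesssim\|X\|_p^p\,,
\end{equation}
where the last bound comes from \eqref{eq:hardy}.

In particular, $x_l\to0$ geometrically as $l\to-\infty$. Since $(\varphi_l)$ is bounded, all the projections vanish for large $l$, and then $x_l=x$. Hence $x=\sum_l\Delta_l$ with $\Delta_l=x_{l+1}-x_l$. For fixed $l$, let $P=P_l\vee P_{l+1}=(\bar e_l\otimes1)\vee E_l\vee E_{l+1}$ and $f=f_l\vee f_{l+1}$. Then $P^\perp\Delta_lf^\perp=0$, so $\Delta_l$ is the sum of
\[
\Delta_l^0=(P-\bar e_l\otimes1)\Delta_l\,,\qquad\Delta_l^1=\bar e_l\Delta_l\,,\qquad\Delta_l^2=P^\perp\Delta_lf\,.
\]
Each of these has Hilbert--Schmidt norm at most $\|\Delta_l\|_2$. The matrix $\Delta_l^0$ has rank at most $\tr E_l+\tr E_{l+1}$. The family $\Delta_l^1$, arranged as a row, has rank at most $\tr\bar e_l$. The family $\Delta_l^2$, arranged as a column, has rank at most $\tr f_l+\tr f_{l+1}$. By \eqref{eq:second}, Lemma~\ref{lem:sum} applies to the three sums $x^i=\sum_l\Delta_l^i$ in these arrangements, with $A=A_i$ and $\psi_l=C(\varphi_l+\varphi_{l+1})$. It yields
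\[
A_0^\kappa\|x^0\|_p+A_1^\kappa\|x^1\|_{R,p}+A_2^\kappa\|x^2\|_{C,p}\lesssim\|X\|_p\,.
\]
This proves \eqref{eq:goal}.\qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:pf3}

We first show how a $J\times J$ block of scales can be merged into one scale. The device is a harmonic weight spread over $J$ dyadic levels, as in the embezzling states of van Dam and Hayden \cite{vDH}. Regev and Vidick \cite{RV} used such states in place of type III algebras.

For an integer $\alpha\ge1$ write $|\alpha|=\lfloor\log\alpha\rfloor$. Let $\xi$ be an array with entries in $\bM_m\otimes\M_{k,n}$, supported on $\{0,\dots,J-1\}^2$. For $1\le r\le\infty$, $1\le\mu<2^J$ and $1\le\alpha,\beta<4^J$, define
\[
(\Theta_r\xi)_{\mu\alpha\beta}=J^{-1/r}\,2^{-|\mu|/r}\,2^{-(|\alpha|+|\beta|)/2}\ \xi_{|\alpha|-|\mu|,\,|\beta|-|\mu|}\otimes e_{\alpha\beta}\,,
\]
where $e_{\alpha\beta}$ are the matrix units of $\bM_{4^J-1}$. We regard $\Theta_r\xi$ as an element of
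\[
(\bM_m\otimes\bM_{4^J-1})\otimes\M_{2^Jk,\,4^Jn}\,,
\]
with block index $(\nu,\mu)$, row index $(i,\alpha)$ and column index $(j,\beta)$, padded with zeros. Thus $\alpha$ and $\beta$ occur both in the coefficient and as indices of the new algebra.

\begin{lemma}\label{lem:theta}
With $\kappa_r=1/r-1/2$, we have $\|\Theta_r\xi\|_r=\|[\xi]\|_r$, $\langle\Theta_p\xi,\Theta_{p'}\zeta\rangle=\langle\xi,\zeta\rangle$ and
\[
\|\Theta_r\xi\|_{R,r}\le2\,\|(2^{\kappa_rs}\xi_{st})\|_{R,r}\,,\qquad\|\Theta_r\xi\|_{C,r}\le2\,\|(2^{\kappa_rt}\xi_{st})\|_{C,r}\,.
\]
\end{lemma}

\begin{proof}
The vectors $\phi_u=2^{-u/2}\sum_{|\alpha|=u}e_\alpha\otimes e_\alpha$, $0\le u<2J$, are orthonormal. The $\mu$th diagonal block of $\Theta_r\xi$ is
\[
J^{-1/r}\,2^{-|\mu|/r}\sum_{s,t}\xi_{st}\otimes\phi_{|\mu|+s}\phi_{|\mu|+t}^*\,.
\]
Since $\sum_\mu J^{-1}2^{-|\mu|}=1$, both identities follow. The sum defining the row norm of $\Theta_r\xi$ is diagonal in $\alpha$. Its $\alpha$th entry is
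\[
J^{-2/r}\,2^{-2|\alpha|/r}\sum_{s:\ 0\le|\alpha|-s<J}4^{\kappa_rs}\sum_{t,\nu,i,j}(\xi_{st})_{\nu ij}(\xi_{st})_{\nu ij}^*\,.
\]
Drop the restriction on $s$ and use $\sum_\alpha J^{-1}2^{-|\alpha|}=2$. The column norm is treated in the same way.
\end{proof}

Now let $\xi$ be supported on a square $\Pi=(s_0,t_0)+\{0,\dots,J-1\}^2$, and let $\xi'$ be its translate to $\{0,\dots,J-1\}^2$. We claim that
\begin{equation}\label{eq:merge}
K_{s_0t_0}(\Theta_p\xi')\asymp\bK(\xi)\,.
\end{equation}
Restricting an array to a product set does not increase any of the three norms in $\bK$. So decompositions of $\xi$ may be taken supported on $\Pi$, and Lemma~\ref{lem:theta} with $r=p$ gives ``$\lesssim$''. The dual of an infimum over decompositions is the maximum of the dual norms, and $\kappa_{p'}=-\kappa$. Hence Lemma~\ref{lem:theta} with $r=p'$ shows that $\zeta\mapsto\Theta_{p'}\zeta'$ has norm at most $2$ between the dual spaces. The pairing identity then gives ``$\gtrsim$''.

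We turn to the theorem. By padding we may assume that $k$ and $n$ are powers of $2$, and if $q=2$ we may assume $n=1$. Theorem~\ref{thm:formula} and the remark on product sets give
\begin{equation}\label{eq:patch}
\bK(\1_\Pi\,wx)\lesssim\tn{x}\quad\text{for every square }\Pi\,.
\end{equation}
In particular, $\chi(s,t)=w_{st}K_{st}(x)$ satisfies $\chi(s,t)\lesssim\tn{x}$. Put $s_-=-\log n$ and $s_+=\log(kn)$. We show that
\begin{equation}\label{eq:decay}
\chi(s,t)\lesssim2^{-cj}\tn{x}\quad\text{if $(s,t)$ has $\ell_\infty$-distance $j$ from $[s_-,s_+]^2$.}
\end{equation}
By symmetry there are two cases, and we may assume $(s,t)\in\Lambda$ and $j\ge1$.
\begin{itemize}
\item Let $s=s_++j$. By the first inequality in \eqref{eq:compare}, the term $x^1$ can be absorbed into $x^0$ already at $s_+$. So $K_{st}=K_{s_+t}$ and $\chi(s,t)=2^{-\gamma j}\chi(s_+,t)$.
\item Let $s=s_--j$, which occurs only if $q<2$. By the second inequality in \eqref{eq:compare}, $K_{s_-,t+j}$ can be computed with $x^0=0$. So $K_{st}\le2^{-\kappa j}K_{s_-,t+j}$ and $\chi(s,t)\le2^{-(\kappa-2\gamma)j}\chi(s_-,t+j)$.
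\end{itemize}
This proves \eqref{eq:decay}. Now choose
\[
J=\big\lceil\max\big(\delta\log d/8\,,\ C_2\log\log(4d)\big)\big\rceil\,.
\]
Cover the lattice points of $[s_--J,s_++J]^2$ by disjoint $J\times J$ squares $\Pi_1,\dots,\Pi_h$ whose corners $(s_0,t_0)$ lie in this set. Since $s_+-s_-=\log d$, we can do so with $h\lesssim\delta^{-2}$. By \eqref{eq:decay}, the sum of $\chi$ over the uncovered points is at most $C(1+\log d)2^{-cJ}\tn{x}$. If $C_2$ is large, this error is small enough to be absorbed, and Theorem~\ref{thm:formula} and the triangle inequality give
\begin{equation}\label{eq:cover}
\tn{x}\lesssim\sum_{i=1}^h\bK(\1_{\Pi_i}\,wx)\,.
\end{equation}

Every corner lies in the range that Theorem~\ref{thm:one} allows for $\M_{2^Jk,4^Jn}$, an algebra of dimension $2^{5J}d$. Compose $x\mapsto\Theta_p(\1_{\Pi_i}wx)'$ with the map from that theorem. The result has the form $\mathrm{id}\otimes T_i$, where $T_i$ maps $\M_{k,n}$ to matrices of size at most $C2^{7J}d\log(2^{J+1}k)$. By \eqref{eq:merge}, $\|T_ix\|_p\asymp\bK(\1_{\Pi_i}wx)$. For $T=T_1\oplus\cdots\oplus T_h$, the bounds \eqref{eq:patch} and \eqref{eq:cover} yield
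\[
h^{1/p-1}\tn{x}\lesssim\|Tx\|_p\lesssim h^{1/p}\tn{x}\,.
\]
So $T$ has distortion at most $Ch\lesssim\delta^{-2}$. Its matrices have size at most $C_\delta\,d^{1+7\delta/8}(\log4d)^{C}\le C_\delta\,d^{1+\delta}$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:pf4}

Let $T$ satisfy \eqref{eq:dist} for $\M=\M_{k,n}$. By padding we may assume $N=2^\ell$. Let $e_\iota$, $\iota=(\nu,i,j)$, be the matrix units of $\M$. Put
\[
c_0=(kn)^{\kappa-2\gamma}\,,\qquad g_\iota=\frac{T(e_\iota)}{c_0\sqrt d}\,.
\]
For densities $a,b$, H\"older's inequality gives $\tn{x}\le\|a^{-\gamma}xb^{-\gamma}\|_q\le c_0\|a^{\gamma-\kappa}xb^{-\gamma}\|_2$. Hence
\begin{equation}\label{eq:two}
\frac{\tn{x}}{Dc_0\sqrt d}\le\Big\|\sum_\iota x_\iota\otimes g_\iota\Big\|_p\le d^{-1/2}\,\|a^{\gamma-\kappa}xb^{-\gamma}\|_2\,.
\end{equation}
For $j\in\Z$ define a norm on families of $N\times N$ matrices by
\[
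\Phi_j(g)=\inf_{g=g'+g''}\big\{2^{-\gamma j}\|g'\|_{R,p}+2^{(\kappa-\gamma)j}\|g''\|_{C,p}\big\}\,.
\]
The next two lemmas draw a consequence from each side of \eqref{eq:two}.

\begin{lemma}\label{lem:low}
For integers $0\le j\le\log d$ we have $\Phi_j(g)\gtrsim1/D$.
\end{lemma}

\begin{proof}
Let $m$ be large and $m'=2^jm$, so that $m\le m'\le dm$. Let $x_\iota$ be independent Gaussian $m\times m'$ matrices with entries of variance $(mm')^{-1}$. By the law of large numbers and the Gaussian norm bound, there is a realization whose Gram matrix lies between $1/2$ and $2$ and which satisfies
\[
\|x\|_\infty^2\lesssim\frac nm\,,\qquad\|x\|_{R,\infty}^2\lesssim\frac dm\,,\qquad\|x\|_{C,\infty}^2\lesssim\frac d{m'}\,.
\]
In particular $\|x\|_2^2\ge d/2$. Pad the $x_\iota$ to square matrices and let $a,b$ be densities. Let $e$ and $f$ be the spectral projections of $a$ and $b$ for $(C_3/m,\infty)$ and $(C_3/m',\infty)$. Their ranks are at most $m/C_3$ and $m'/C_3$, so $\|ex\|_2^2+\|xf\|_2^2\lesssim d/C_3$. For a large constant $C_3$, the matrix $z=e^\perp xf^\perp$ therefore has $\|z\|_2^2\ge d/4$. It follows that
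\[
\|a^{-\gamma}xb^{-\gamma}\|_q\gtrsim(mm')^\gamma\|z\|_q\ge(mm')^\gamma\,\|z\|_2^{2/q}\,\|x\|_\infty^{1-2/q}\gtrsim c_0\sqrt d\,m^\kappa2^{\gamma j}\,.
\]
So the left-hand side of \eqref{eq:two} is at least $cm^\kappa2^{\gamma j}/D$. On the other hand, \eqref{eq:bessel} with $(x_\iota/\sqrt2)$ as the fixed system gives $\|\sum_\iota x_\iota\otimes g_\iota\|_p\le\sqrt2\,m^\kappa2^{\gamma j}\Phi_j(g)$.
\end{proof}

The second lemma is a form of the change of density in the operator space little Grothendieck theorem \cite{PS,P04b}. We derive it from the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LP,LPP}. That inequality states that for $1\le p\le2$, a finite family $\eta$ of matrices and iid random signs $\varepsilon_\iota$,
\begin{equation}\label{eq:khin}
\inf_{\eta=\eta'+\eta''}\big\{\|\eta'\|_{R,p}+\|\eta''\|_{C,p}\big\}\lesssim\Big(\E\Big\|\sum_\iota\varepsilon_\iota\eta_\iota\Big\|_p^2\Big)^{1/2}\,.
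\end{equation}

\begin{lemma}\label{lem:density}
Let $I\subset\Z$ be finite and $\omega_j>0$ for $j\in I$. There are densities $P,Q\in\bM_N$ and decompositions $g=g_j'+g_j''$, $j\in I$, such that
\[
\sum_{j\in I}\omega_j\Big(4^{-\gamma j}\|P^{-\kappa}g_j'\|_2^2+4^{(\kappa-\gamma)j}\|g_j''Q^{-\kappa}\|_2^2\Big)\lesssim\sum_{j\in I}\omega_j\,.
\]
\end{lemma}

\begin{proof}
Normalize $\sum_j\omega_j=1$. Choose $s_0$ and $J$ such that $s_0$ and all $s_0+j$, $j\in I$, lie in $\{0,\dots,J-1\}$. Let $\theta$ be the scalar array whose only non-zero entries are
\[
\theta_{s_0,\,s_0+j}=2^{-\kappa s_0-\gamma j}\,\omega_j^{1/2}\,,\qquad j\in I\,.
\]
Take $x_\iota=\sum_{\mu,\alpha,\beta}\varepsilon_{\iota\mu\alpha\beta}(\Theta_p\theta)_{\mu\alpha\beta}$ with iid random signs, and take the densities $a=b=\diag(2^{-|\alpha|}/(2J))$. Grouping the terms by $u=|\mu|$, we find
\[
\frac1d\,\E\|a^{\gamma-\kappa}xb^{-\gamma}\|_2^2=\frac{(2J)^{2\kappa}}{J^{2/p}}\sum_{u=0}^{J-1}4^{-\kappa u}\sum_{j\in I}\theta_{s_0,s_0+j}^2\,4^{\kappa(u+s_0)+\gamma j}=4^\kappa\,.
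\]
So $\E\|\sum_\iota x_\iota\otimes g_\iota\|_p^2\lesssim1$ by \eqref{eq:two}. This is a Rademacher sum whose coefficients form the family $\Theta_p(\theta g)$, where $g$ is viewed as an element of $\bM_N\otimes\M_{k,n}$. By \eqref{eq:khin} and Lemma~\ref{lem:theta}, every array $\zeta$ on $\{0,\dots,J-1\}^2$ satisfies
\[
|\langle\theta g,\zeta\rangle|=|\langle\Theta_p(\theta g),\Theta_{p'}\zeta\rangle|\lesssim\max\big(\|(2^{-\kappa s}\zeta_{st})\|_{R,p'}\,,\,\|(2^{-\kappa t}\zeta_{st})\|_{C,p'}\big)\,.
\]
By duality, $\theta g=\xi'+\xi''$ with $\|(2^{\kappa s}\xi'_{st})\|_{R,p}+\|(2^{\kappa t}\xi''_{st})\|_{C,p}\lesssim1$. Divide the entries at $(s_0,s_0+j)$ by $\theta_{s_0,s_0+j}$ to obtain $g_j'$ and $g_j''$, and choose $P,Q$ by \eqref{eq:dens}.
\end{proof}

\subsubsection*{Decomposition along the densities}
Let $\omega(\sigma)>0$, $0\le\sigma\le2\ell$, be weights that will be specified below. Apply Lemma~\ref{lem:density} with $\omega_{\ell-\sigma}=\omega(\sigma)$. Raise each eigenvalue of $P$ and $Q$ to the next power of $2$ that is at least $1/N$. The conclusion of the lemma persists, the traces are at most $3$, and
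\[
P=\sum_{u=0}^\ell2^{u-\ell}e_u\,,\qquad Q=\sum_{v=0}^\ell2^{-v}f_v
\]
with spectral projections $e_u$ and $f_v$. Note that $u$ counts from the bottom of the spectrum and $v$ from the top. Define
\[
P_u=\tr(Pe_u)\,,\qquad Q_v=\tr(Qf_v)\,,\qquad g_{uv}=e_ugf_v\,,\qquad z_{uv}=4^{(\kappa-\gamma)(\ell-u)+\gamma v}\,\|g_{uv}\|_2^2\,.
\]
Let $g^\sigma$ and $z_\sigma$ be the sums of $g_{uv}$ and of $z_{uv}$ over $u+v=\sigma$. For $j=\ell-u-v$, both weights in Lemma~\ref{lem:density} equal $4^{(\kappa-\gamma)(\ell-u)+\gamma v}$ on the block $(u,v)$. Therefore
\begin{equation}\label{eq:z}
\sum_{\sigma=0}^{2\ell}\omega(\sigma)\,z_\sigma\lesssim\Omega\,,\qquad\text{where}\quad\Omega=\sum_{\sigma=0}^{2\ell}\omega(\sigma)\,.
\end{equation}

Now let $j\in\Z$ be arbitrary, $u+v=\sigma$ and $i=j-\ell+\sigma$. We have $\|g_{uv}\|_{R,p}\le(\tr e_u)^\kappa\|g_{uv}\|_2$ and $\|g_{uv}\|_{C,p}\le(\tr f_v)^\kappa\|g_{uv}\|_2$, that is,
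\begin{equation}\label{eq:block}
2^{-\gamma j}\|g_{uv}\|_{R,p}\le2^{-\gamma i}P_u^\kappa z_{uv}^{1/2}\,,\qquad
2^{(\kappa-\gamma)j}\|g_{uv}\|_{C,p}\le2^{(\kappa-\gamma)i}Q_v^\kappa z_{uv}^{1/2}\,.
\end{equation}
The blocks with $u+v=\sigma$ share no rows and no columns. So the $p$th powers of their row norms add up, and so do those of their column norms.

\subsubsection*{Proof of part (1)}
Take $j=\lfloor\log d\rfloor$ and $\omega(\sigma)=2^{-\gamma\sigma}$. The first bound in \eqref{eq:block} and H\"older's inequality give $\Phi_j(g^\sigma)\lesssim2^{-\gamma i}z_\sigma^{1/2}$. By Lemma~\ref{lem:low}, the Cauchy--Schwarz inequality and \eqref{eq:z},
\[
\frac1D\lesssim\sum_\sigma\Phi_j(g^\sigma)\lesssim\Big(\frac Nd\Big)^\gamma\sum_\sigma2^{-\gamma\sigma}z_\sigma^{1/2}\lesssim\Big(\frac Nd\Big)^\gamma\,.
\]

\subsubsection*{Proof of part (2)}
Here we take $2^\ell$ to be the least power of $2$ that is at least $\max(N,2d)$. Then $\Delta=\ell-\lfloor\log d\rfloor$ satisfies $1\le\Delta\lesssim\log(2+N/d)$, and $\ell/\Delta\gtrsim\rho(d,N)$. Since $D\ge1$, it suffices to prove $D\gtrsim(\log(\ell/\Delta))^\kappa$ when $\ell\ge4\Delta$.

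Let $\eta_1=\gamma/(2\kappa)$ and $\eta_2=3\gamma/(2\kappa)$; both lie in $(0,1)$. Put
\[
h_\sigma=\sum_{\eta\in\{\eta_1,\eta_2\}}\ \sum_{u+v=\sigma}P_u^{1-\eta}Q_v^\eta\,.
\]
Hilbert's inequality \cite[Theorem 323]{HLP} states that, for non-negative sequences and $0<\eta<1$,
\[
\sum_{u,v\ge0}\frac{P_u^{1-\eta}Q_v^\eta}{u+v+1}\le\frac\pi{\sin\pi\eta}\Big(\sum_uP_u\Big)^{1-\eta}\Big(\sum_vQ_v\Big)^\eta\,.
\]
We choose $\omega(\sigma)=1/(\sigma+\Delta)$, and conclude that
\begin{equation}\label{eq:hilbert}
\sum_\sigma\omega(\sigma)\,h_\sigma\lesssim1\,.
\end{equation}

The smaller of the two bounds in \eqref{eq:block} is at most $2^{(\eta\kappa-\gamma)i}(P_u^{1-\eta}Q_v^\eta)^\kappa z_{uv}^{1/2}$. Take $\eta=\eta_1$ if $i\ge0$ and $\eta=\eta_2$ if $i<0$, so that the first factor is $2^{-\gamma|i|/2}$. Assign each block of $g^\sigma$ to the row part or the column part, whichever has the smaller bound. H\"older's inequality with $1/p=1/2+\kappa$ gives
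\[
\Phi_j(g^\sigma)\le2\cdot2^{-\gamma|i|/2}\,z_\sigma^{1/2}\,h_\sigma^\kappa\,.
\]
For integers $\Delta\le\tau\le\ell$, Lemma~\ref{lem:low} applies with $j=\ell-\tau$. Therefore
\[
\frac1D\lesssim\sum_{\sigma=0}^{2\ell}2^{-\gamma|\sigma-\tau|/2}\,z_\sigma^{1/2}\,h_\sigma^\kappa\,,\qquad\Delta\le\tau\le\ell\,.
\]
Multiply by $\omega(\tau)$ and sum over $\tau$. We have $\omega(\tau)\le(1+|\sigma-\tau|)\,\omega(\sigma)$ and
\[
\sum_{\tau=\Delta}^\ell\omega(\tau)\asymp\Omega\asymp\log(\ell/\Delta)\,.
\]
By H\"older's inequality, \eqref{eq:z} and \eqref{eq:hilbert},
\[
\frac\Omega D\lesssim\sum_\sigma\omega(\sigma)\,z_\sigma^{1/2}h_\sigma^\kappa
\le\Big(\sum_\sigma\omega(\sigma)z_\sigma\Big)^{1/2}\Big(\sum_\sigma\omega(\sigma)h_\sigma\Big)^\kappa\,\Omega^{1/2-\kappa}\lesssim\Omega^{1-\kappa}\,.
\]
Hence $D\gtrsim\Omega^\kappa$, as required.\qed

\end{document}
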